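# Full faithfulness for the symmetric join operad, with sharp arity bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamaszek and Jones showed that the chains on a simplicial set form a natural coalgebra over their symmetric join operad. We prove that this functor is fully faithful on the category of all simplicial sets. The same holds for normalized chains over the surjection operad, and there we characterize the essential image. We also find the exact arities needed. For unnormalized chains, arity 2 suffices. For normalized chains, arity 4 is necessary and sufficient for fullness, arity 3 determines the isomorphism type, and arity 2 does not even determine the homotopy type.

## 1. Introduction

Throughout, $k$ is a nonzero commutative ring whose only idempotents are $0$ and $1$, for example $\mathbb Z$ or a field. We write $C(Y)$ and $N(Y)$ for the unnormalized and normalized chains of a simplicial set $Y$ with coefficients in $k$.

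### Previous results

The main theorem of Adamaszek and Jones [AJ] makes $C(Y)$ a natural coalgebra over the symmetric join operad $\mathfrak j$. McClure–Smith [MS] and Berger–Fresse [BF] had made $N(Y)$ a coalgebra over the surjection operad $\mathcal X$. Medina-Mardones [M1] later derived an $E_\infty$-structure from a finitely presented prop, again using joins.

The strongest results I know on how much such a coalgebra remembers are the following.

* Smith [S1] proved that the integral cup-$i$ coalgebra $N(Y)$ determines $Y$ when $Y$ is an *ordered simplicial complex*, and that morphisms between these coalgebras come from simplicial maps. He remarked that this is "likely not true for arbitrary simplicial sets". Medina-Mardones [M2] proved a related theorem for comodules, also over simplicial complexes.
* For reduced simplicial sets, Smith [S2] obtains a map of Bousfield–Kan completions from a cup-$i$ morphism of unnormalized chains.
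* Up to quasi-isomorphism, $E_\infty$-structures determine nilpotent spaces of finite type (Mandell [Ma]) and nilpotent $p$-complete spaces (Bachmann–Burklund [BB]).

Like [S1], this paper concerns strict morphisms rather than quasi-isomorphisms. It makes no assumption on the simplicial sets.

### New results

The arity-zero operation acts by the augmentation, and all morphisms preserve it. An **$r$-morphism** is an augmentation-preserving chain map that commutes with all operations of arity at most $r$. On normalized chains, $\mathfrak j$ and $\mathcal X$ define the same $r$-morphisms (§2).

**Theorem A (full faithfulness).** *Let $X,Y$ be arbitrary simplicial sets.*

1. *Every 2-morphism $C(X)\to C(Y)$ is induced by a unique simplicial map.*
2. *Every 4-morphism $N(X)\to N(Y)$ is induced by a unique simplicial map.*
3. *The same holds for every 3-morphism $N(X)\to N(Y)$ that kills no nondegenerate simplex. In particular, 3-isomorphisms are induced by isomorphisms.*

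*Hence the Adamaszek–Jones functor to $\mathfrak j$-coalgebras and the functor $N$ to $\mathcal X$-coalgebras are fully faithful.*

The hypothesis on $k$ is necessary. A nontrivial idempotent $e$ and two vertices $y_0,y_1$ give a non-simplicial morphism from the chains of a point, sending the vertex to $ey_0+(1-e)y_1$.

**Theorem B (the image).** *The functor $N$ is an equivalence from simplicial sets to the category of counital unstable $\mathcal X$-coalgebras that admit a basis of group-like elements.*

The two conditions are defined in §2. Instability extends to all arities the rule that cup-$i$ vanishes in degrees below $i$. Group-likeness involves only cup-$n$ in degree $n$.

**Theorem C (all three bounds in Theorem A are sharp).**

1. *There is a 3-morphism $N(\Delta^3)\to N(\Delta^2/\partial\Delta^2)$ that is not induced by a simplicial map.*
2. *Let $\gamma\in\pi_a(S^b)$ with $a>b\ge2$. For arbitrarily large $q$ there are finite simplicial sets with*
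$$|X|\simeq S^{b+q}\cup_{2\Sigma^q\gamma}e^{a+q+1},\qquad |X'|\simeq S^{b+q}\vee S^{a+q+1},$$
*such that $N(X),N(X')$ are 2-isomorphic and $C(X),C(X')$ are 1-isomorphic.*

For the Hopf map $S^7\to S^4$ we get $\pi_{q+7}X=\mathbb Z/2$ and $\pi_{q+7}X'=\mathbb Z/24$. So the integral cup-$i$ coalgebra $N(X)$ does not determine the homotopy type of a finite simply connected simplicial set. This confirms Smith's expectation in a strong form.

## 2. The operations

A *word of arity $r$* is a sequence $u=u_1\cdots u_m$ whose set of letters is $\{1,\dots,r\}$. An *$n$-cutting* of $u$ is a sequence of positions $1\le p_1\le\dots\le p_n\le m$, called cuts. Put $p_0=1$ and $p_{n+1}=m$. The *pieces* are
$$w_v=u_{p_v}\cdots u_{p_{v+1}}\qquad(0\le v\le n).$$
We write $u=w_0|\cdots|w_n$. Consecutive pieces share a letter, so that $12|21=121$.

Let $\theta_a$ be the nondecreasing sequence in $[n]=\{0,\dots,n\}$ containing $v$ as often as $w_v$ contains $a$. A generator of $\mathfrak j(r)$ with underlying word $u$ acts on an $n$-simplex by
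$$u(x)=\sum_{n\text{-cuttings}}\kappa\,(-1)^{p_1+\dots+p_n+\operatorname{inv}(w_0w_1\cdots w_n)}\;x\theta_1\otimes\dots\otimes x\theta_r. \tag{1}$$
Here $\operatorname{inv}$ counts the inversions of the ordinary concatenation of the pieces. The sign $\kappa$ depends only on $u$ and the dimensions of the tensor factors.

Formula (1) is the composite in [AJ, §4.4], written out. Cuttings are the lattice paths of the Eilenberg–Zilber map, whose shuffle signs give $\sum p_v$. The map $\alpha$ gives the factors $x\theta_a$. The map $s$ gives the sign of the permutation that stably sorts $w_0\cdots w_n$. Suspensions contribute only to $\kappa$. This formula is all we use from [AJ].

A chain map commutes with $u$ if and only if it commutes with each multidegree component of $u$. So $\kappa$ does not affect the notion of an $r$-morphism.

**The surjection operad.** We recall from [BF, §§1.2, 2.2] that $\mathcal X(r)$ is spanned by the words of arity $r$, those with two equal adjacent letters being zero. Permutations relabel the letters. The differential is a signed sum of single-letter deletions, omitting those that lower the arity. The composite $u\circ_a u'$ is a signed sum over all ways to cut $u'$ into as many pieces as $u$ has occurrences of $a$. In each term, the pieces are substituted for those occurrences and the letters are renumbered.

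The coaction of $\mathcal X$ on $N(Y)$ also has the form (1). To compare signs, let $c_l$ be the number of cuts at position $l$. Let $e_l$ be $1$ if $l$ is the last occurrence of its letter, and $0$ otherwise. The exponents in (1) and in [BF] are, respectively,
$$\sum_l lc_l+\sum(c_l+1)(c_{l'}+1),$$
$$\sum_l(1-e_l)(c_1+\dots+c_l)+\sum(c_l+1-e_l)(c_{l'}+1-e_{l'}),$$
where the unlabelled sums run over the inversions $(l,l')$ of $u$. Modulo 2 the difference is affine in the $c_l$, and the coefficient of $c_l$ is $m+r+u_l$. So the difference depends only on $u$ and the multidegree.

On $N(Y)$ we use the signs of [BF]. Only *admissible* cuttings contribute there, meaning those in which no piece repeats a letter. We identify faces of $\Delta^n$ with nonempty subsets of $[n]$, and write $\iota=\iota_n$ for the top face. Then
$$u(\iota)=\sum_{\text{admissible}}\pm\, U_1\otimes\dots\otimes U_r,\qquad U_a=\{v: a\text{ occurs in }w_v\}.$$
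We often use two facts:

* An admissible cutting has a cut strictly between any two equal letters. In particular, a subword $aba$ forces a cut at $b$.
* If the $v$-th cut is at a letter $a$, then $\{v-1,v\}\subseteq U_a$.

**Definitions.** A *counital $\mathcal X$-coalgebra* is a nonnegatively graded $\mathcal X$-coalgebra $D$ with a chain map $\varepsilon:D\to k$ that is a counit for the coproduct $12$.

A word is *$n$-null* if it has no admissible $n$-cutting. We call $D$ *unstable* if, for every $n$, all $n$-null words vanish on $D_n$.

The cup-$n$ word $Z=1212\cdots$ of length $n+2$ has exactly one admissible $n$-cutting. Hence $Z(\iota_n)=\eta_n\,\iota_n\otimes\iota_n$ for a sign $\eta_n$. An element $x\in D_n$ is *group-like* if $Z(x)=\eta_n\,x\otimes x$.

The coalgebra $N(Y)$ is unstable, and its nondegenerate simplices form a group-like basis.

## 3. Unnormalized chains: proof of Theorem A(1)

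In this section we take $\kappa=1$. We use a cancellation device.

Consider words $u(t)$, for $t\in\mathbb N^n$, that differ only in the lengths $2t_j+1$ of $n$ specified disjoint constant subwords. Call these subwords *cores*. The *type* of a cutting records its cuts outside the cores, together with the number $a_j$ of cuts in the $j$-th core.

**Lemma 3.1.** *The signs in (1) of all cuttings of a given type sum to*
$$\pm\prod_j\binom{\lfloor a_j/2\rfloor+t_j}{t_j},$$
*where the sign $\pm$ is independent of $t$.*

*Proof.* The concatenation $w_0w_1\cdots$ arises from the word by repeating a letter once for each cut at it. Moving a cut within a core therefore does not change it. Lengthening a core by two changes neither the parity of the inversion number nor the parities of later positions. So the $j$-th core contributes, up to a fixed sign, the coefficient of $z^{a_j}$ in
$$\prod_{i=0}^{2t_j}\bigl(1-(-1)^iz\bigr)^{-1}=(1+z)(1-z^2)^{-t_j-1}.\qquad\blacksquare$$

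Let $\phi:C(X)\to C(Y)$ be a 2-morphism. Write $\epsilon$ for the sum of the coefficients of a chain, in any degree.

**Step 1: $\epsilon\phi=\epsilon$.** This holds in degree 0 by hypothesis. The word $11$ acts on vertices by $s_0$, so $\epsilon\phi(s_0v)=1$ for each vertex $v$. For an $n$-simplex $x$, the $(1,n-1)$ component of the word $12$ gives
$$\epsilon\phi(x)=\epsilon\phi(x|_{01})\cdot\epsilon\phi(x|_{1\dots n}). \tag{2}$$
Let $x$ be an edge with initial vertex $v$. Using (2), the equality $\epsilon\partial=\epsilon$ on 2-chains, and $\partial s_0x=s_0v$, we get
$$\epsilon\phi(x)=\epsilon\phi(s_0x)=\epsilon\phi(\partial s_0x)=1.$$
Now (2) gives the claim in all degrees.

**Step 2: $\phi$ commutes with every simplicial operator $\theta:[l]\to[n]$.** For $n=0$ use the word $1^{l+1}$. Otherwise put $m_v=|\theta^{-1}(v)|$ and
$$u(t)=1^{m_0}\,2^{2t_1+1}\,1^{m_1}\cdots2^{2t_n+1}\,1^{m_n},$$
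with the displayed powers of $2$ as cores. Take the component of $u(t)(x)$ whose first factor has dimension $l$, and apply $\epsilon$ to the second factor. By Step 1, the resulting operation commutes with $\phi$.

In this component all cuts lie in the cores, so $\sum a_j=n$. The first factor depends only on $(a_j)$, and it is $x\theta$ when all $a_j=1$.

The Pascal matrix $\bigl(\binom{b+t}{t}\bigr)_{0\le b,t\le n}$ has determinant 1. So there are integers $\mu_0,\dots,\mu_n$ such that $\sum_t\mu_t\binom{b+t}{t}$ is $1$ for $b=0$ and $0$ for $1\le b\le n$. Sum our operations with weights $\mu_{t_1}\cdots\mu_{t_n}$. By Lemma 3.1, only types with all $a_j\le1$ survive, and then all $a_j=1$. The sum is therefore $x\mapsto\pm x\theta$.

**Step 3: $\phi$ commutes with the linear extension of $x\mapsto x\otimes x$.** Let $u(t)=R_0R_1\cdots R_{n+1}$, where the $R_j$ are alternately runs of 1's and of 2's. Put $M=2n+1$. For $1\le j\le n$, the run $R_j$ consists of $M$ letters, a core of length $2t_j+1$, and $M$ more letters. The runs $R_0$ and $R_{n+1}$ have length $M$.

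For an $n$-simplex $x$, apply $u(t)$ to $x\rho$, where $\rho:[2n]\to[n]$ is $\rho(i)=\lfloor i/2\rfloor$. Call a cutting *standard* if it has two cuts in each core. Take the multidegree component containing the standard cuttings.

A position with letter $a$ contributes one entry to $\theta_a$, plus one more for each cut at that position. In a standard cutting, the two letters at the junction of $R_j$ and $R_{j+1}$ contribute an entry $2j$ to each of $\theta_1$ and $\theta_2$. To each tensor factor, apply the face operator retaining the $n+1$ indices of these entries. By Step 2, the whole operation commutes with $\phi$. Each standard cutting now gives $\pm x\otimes x$.

In an arbitrary cutting, the endpoints of the index range contributed by a core differ from the standard ones by at most $2n<M$. So every retained index stays outside these ranges, and on the same side of each. The retained entries therefore depend only on the type of the cutting, and not on $t$.

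Take the alternating sum over $t\in\{0,1\}^n$. By Lemma 3.1, each type gets weight $\pm\prod_j\lfloor a_j/2\rfloor$. Since $\sum a_j\le2n$, only the standard type survives. The sum is $x\mapsto\pm x\otimes x$.

**Conclusion.** Write $\phi(x)=\sum c_yy$. Steps 1 and 3 give $\sum c_y=1$, $c_y^2=c_y$, and $c_yc_{y'}=0$ for $y\ne y'$. Hence $\phi(x)$ is a simplex. By Step 2, the resulting map $X\to Y$ is simplicial. Uniqueness is clear. $\blacksquare$

## 4. Normalized chains: proof of Theorem A(2),(3)

### Two families of words

Let $s:F\to[d]$ be a monotone surjection from a finite ordered set. Let $\operatorname{Sec}(s)$ be the set of its *sections*, the subsets of $F$ meeting each fibre once. Every $v\in F$ lies in a section, and $s(v)$ is its rank in that section. Hence, for monotone surjections $s,t:F\to[d]$,
$$\operatorname{Sec}(s)\subseteq\operatorname{Sec}(t)\implies s=t. \tag{3}$$

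For nonempty $W\subseteq[d]$, define a word $e_W$ of arity 3 as follows. Start with $12|21|12|\cdots$, with pieces indexed by $[d]$. Insert a $3$ in the middle of each piece indexed by $W$.

**Lemma 4.1.** *Let $s:[n]\to[d]$ be a monotone surjection whose non-singleton fibres all lie over $W$. Then $e_W(\iota_n)$ has exactly one term with $U_1,U_2\in\operatorname{Sec}(s)$. In that term, $U_3=s^{-1}(W)$.*

*Proof.* The number $|U_1|+|U_2|$ is $d+2$ plus the number of cuts at letters 1 or 2. So a term as stated has exactly $d$ such cuts. The $n-d$ cuts $p_v$ with $s(v-1)=s(v)$ must be at 3's. The other $d$ cuts are therefore at 1's or 2's.

These $d$ cuts divide $e_W$ into blocks, one for each fibre. Each block contains exactly one 1 and one 2. Reading from the left, the blocks must be the defining pieces of $e_W$. Each remaining cut is at the unique 3 of its block. Conversely, this cutting is admissible and has the stated properties. $\blacksquare$

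Call faces $(U,V)$ with $U\cup V=[n]$ a *Steenrod pair* if
$$h(v)=\#\{v'\in U\cap V: v'<v\}$$
is even on $U\setminus V$ and odd on $V\setminus U$.

**Lemma 4.2.** *For each Steenrod pair there is a word $u$ of arity 4 with $u(\iota_n)=\pm\,U\otimes U\otimes V\otimes V$.*

*Proof.* Assign the piece $1$ to each $v\in U\setminus V$ and the piece $2$ to each $v\in V\setminus U$. To $v\in U\cap V$ assign $12$ if $h(v)$ is even and $21$ otherwise. Each piece then begins with the last letter of the previous one.

Now replace each 1 by $12$ or $21$, and each 2 by $34$ or $43$. Make the choices from left to right, so that each piece begins with the last two letters of the previous piece, reversed. In the resulting word, each of the $n$ junctions is the middle of a subword $aba$. So this is its only admissible $n$-cutting. $\blacksquare$

### Morphisms from a simplex

Let $D$ be a counital $\mathcal X$-coalgebra with a group-like basis $\mathcal B$. If $\sum c_bb$ is group-like, then the $c_b$ are orthogonal idempotents. So every group-like element lies in $\mathcal B\cup\{0\}$. In particular, a 2-morphism $N(\Delta^n)\to D$ sends each face into $\mathcal B\cup\{0\}$. This use of the top cup-$i$ operation follows Smith [S1].

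**Lemma 4.3.** *A 3-morphism $\phi:N(\Delta^n)\to D$ with $\phi(\iota)=x\ne0$ is determined by $x$.*

*Proof.* Apply Lemma 4.1 with $s=\mathrm{id}$. The component of $e_W(x)$ in $D_n\otimes D_n\otimes D$ is $\pm x\otimes x\otimes\phi(W)$, with a sign independent of $\phi$. $\blacksquare$

The main point is the opposite case. For a related analysis of degenerate simplicial spheres, see [KRRZ].

**Proposition 4.4.** *If a 4-morphism $\phi:N(\Delta^n)\to D$ has $\phi(\iota)=0$, then $\phi=\phi\,N(\delta_i)N(\sigma_i)$ for some $i<n$.*

*Proof.* We use induction on $n$. Vertices have nonzero images, since $\phi$ preserves augmentations. In particular the case $n=0$ is vacuous.

Let $d<n$ be the largest degree in which $\phi\neq0$. Choose a value $y\in\mathcal B$ of $\phi$ on a $d$-face, and put
$$\mathcal A=\{U:\phi(U)=y\}.$$
For every word $u$ of arity $r\le4$ we have
$$\phi^{\otimes r}u(\iota)=0. \tag{4}$$
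By Lemma 4.2, *no two members of $\mathcal A$ form a Steenrod pair.*

Let $F$ be a proper face containing a member of $\mathcal A$. Repeated use of the induction hypothesis gives $\phi|_F=\psi N(t)$, where $t:F\to[e]$ is a monotone surjection and $\psi(\iota_e)\ne0$. Comparing top nonzero degrees gives $e=d$. Thus:

$(*)$ *$\phi|_F$ factors through $N(t)$ for a monotone surjection $t:F\to[d]$ whose sections are exactly the members of $\mathcal A$ contained in $F$.*

We first show that $\mathcal A=\operatorname{Sec}(s)$ for some $s:[n]\to[d]$.

**Case $d=n-1$.** Let $I=\{i:[n]\setminus i\in\mathcal A\}$. The coefficient of $y$ in $\phi(\partial\iota)=0$ is $\sum_{i\in I}(-1)^i$, so $|I|\ge2$. Two facets omitting vertices of equal parity form a Steenrod pair in one of the two orders. Hence $I=\{i<j\}$ with $j-i$ odd.

Suppose $j\ge i+3$. Choose $u=w_0|\cdots|w_n$ with $w_i=43$, $w_{i+1}=3412$, $w_j\in\{12,21\}$, and every other piece a permutation of $1234$. This is possible: choose the pieces before $w_i$ backwards and the later ones forwards, making $w_{j-1}$ end in 1 or 2. The corresponding term has all four factors in $\mathcal A$.

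In any term with all factors in $\mathcal A$, the pieces other than the $i$-th and $j$-th have length 4. So the $i$-th piece starts where $w_i$ does, at a subword $434$. Its length cannot exceed 2. Its length cannot be 1, since the next piece would then begin with $434$. All lengths are now determined, so the term is unique. The coefficient of $y^{\otimes4}$ in (4) is then $\pm1$, a contradiction.

Therefore $j=i+1$ and $\mathcal A=\operatorname{Sec}(\sigma_i)$.

**Case $d\le n-2$.** Join $U,V\in\mathcal A$ by an edge if $U\cup V\ne[n]$. Let $\mathcal K$ be a component of this graph. Let $z$ be the least vertex omitted by some member of $\mathcal K$.

By $(*)$, the members of $\mathcal A$ omitting $z$ are the sections of some $t:[n]\setminus z\to[d]$. They all lie in $\mathcal K$. So each $v<z$ is a singleton fibre of $t$, with $t(v)=v$.

For $U\in\operatorname{Sec}(t)$, apply $(*)$ to the proper face $U\cup z$. It gives a neighbour $z'$ of $z$ in $U\cup z$ with $(U\cup z)\setminus z'\in\mathcal K$. Minimality of $z$ gives $z'>z$, and so $t(z')=z$. Extend $t$ to a monotone surjection $s$ by $s(z)=z$. We have shown that $\operatorname{Sec}(s)\subseteq\mathcal K$.

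If $V\in\mathcal A$ is adjacent to $U\in\operatorname{Sec}(s)$, then $(*)$ and (3), applied to $U\cup V$, give $V\in\operatorname{Sec}(s)$. So $\mathcal K=\operatorname{Sec}(s)$.

Suppose there is a second component $\operatorname{Sec}(s')$. No vertex is omitted by members of both components. So the non-singleton fibres of $s$ are disjoint from those of $s'$. These fibres and the remaining single vertices partition $[n]$ into intervals $I_0<I_1<\cdots$.

Choose $U\in\operatorname{Sec}(s)$ by taking, in each non-singleton fibre $I_l$ of $s$, the first vertex if $l$ is even and the last if $l$ is odd. Choose $V\in\operatorname{Sec}(s')$ by the opposite rule. Then $U\cap V$ has one point in each $I_l$. Within $I_l$, the function $h$ equals $l$ before that point and $l+1$ after it. So $(U,V)$ is a Steenrod pair, a contradiction. Hence $\mathcal A=\operatorname{Sec}(s)$.

**The remaining faces.** Let $V$ be a face on which $s$ is not injective. We claim that $\phi(V)=0$.

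Suppose $V$ omits a vertex of a non-singleton fibre. Choose a section $U$ omitting that vertex too. By $(*)$ and (3), $\phi|_{U\cup V}$ factors through $N(s|_{U\cup V})$. So $\phi(V)=0$.

Otherwise $V=s^{-1}(W)$ with $W$ as in Lemma 4.1. In (4) for $u=e_W$, the coefficient of $y\otimes y$ in the first two factors is $\pm\phi(V)$. This proves the claim.

Choose $i$ with $s(i)=s(i+1)$. The faces containing $\{i,i+1\}$, together with their boundaries, span $\ker N(\sigma_i)$. So $\phi$ kills this kernel, which contains the image of $1-N(\delta_i)N(\sigma_i)$. $\blacksquare$

### Completion of the proof

Write $z\in Y_n$ as $s^*y$, with $s$ surjective and $y$ nondegenerate. In its top nonzero degree, $N(z):N(\Delta^n)\to N(Y)$ sends the sections of $s$ to $y$ and all other faces to 0. By (3), $N(z)$ determines $z$.

By Lemma 4.3, a 3-morphism $N(\Delta^n)\to N(Y)$ sending $\iota$ to $y\ne0$ equals $N(y)$. By Proposition 4.4 and induction, every 4-morphism $N(\Delta^n)\to N(Y)$ is therefore of the form $N(z)$.

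Let $\phi:N(X)\to N(Y)$ be as in (2) or (3). For each simplex $x$ of $X$ there is a unique $f(x)$ with $\phi N(x)=N(f(x))$. In case (3), this follows first for nondegenerate $x$, and then for their degeneracies. Uniqueness shows that $f$ is simplicial and is the only map with $N(f)=\phi$. $\blacksquare$

## 5. Proof of Theorem B

Let $D$ be counital and unstable, with a group-like basis $\mathcal B$.

**Proposition 5.1.** *For each $x\in\mathcal B$ of degree $n$ there is a coalgebra morphism $\phi:N(\Delta^n)\to D$ with $\phi(\iota)=x$.*

This implies Theorem B. Let $Y$ be the simplicial set whose $n$-simplices are the coalgebra morphisms $N(\Delta^n)\to D$. Evaluation on $\iota$ defines a coalgebra morphism $N(Y)\to D$. It sends nondegenerate simplices into $\mathcal B$ by Proposition 4.4. It does so injectively by Lemma 4.3 and surjectively by Proposition 5.1. So it is an isomorphism. Full faithfulness is Theorem A(2).

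*Proof of Proposition 5.1.* Put $L=N(\Delta^n)$. We abbreviate tensor powers to $x^r$ and $\iota^r$, and "null" means $n$-null.

**Step 1: iterated diagonals.** Let $Z_r=12\cdots r\,|\,r\cdots21\,|\,12\cdots r\,|\cdots$, with $n+1$ pieces. For $r\ge2$ we claim that $Z_r\circ_rZ_2=\pm Z_{r+1}$ modulo null words.

Consider an admissible $n$-cutting of a term of the composite. Each interior 1 has equal neighbours, so it is a cut. There is also a cut strictly between any two successive 1's. This accounts for all $n$ cuts.

A piece has at most $r+1$ letters. So a subword substituted between two 1's has length at most 3, and one substituted at the end has length at most 2. These lengths, each reduced by one, sum to $n+1$. This forces equality throughout, and the term is $Z_{r+1}$.

Both $x$ and $\iota$ are group-like. By induction on $r$,
$$Z_r(x)=\pm x^r,\qquad Z_r(\iota)=\pm\iota^r,\qquad\text{with the same sign.} \tag{5}$$

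**Step 2: guarded words.** Let $z_0,\dots,z_n$ be possibly empty sequences whose letters together form $\{7,\dots,6+r\}$. Put
$$G(z)=123\,z_0\,456\;|\;654\,z_1\,321\;|\;123\,z_2\,456\;|\cdots.$$
Let $\mathcal G(r)\subseteq\mathcal X(6+r)$ be the span of these words.

The $n$ junctions force all the cuts. So $G(z)$ is null if some $z_v$ repeats a letter. Otherwise
$$G(z)(\iota)=\pm\,\iota^6\otimes U_1\otimes\dots\otimes U_r,\qquad U_a=\{v:6+a\text{ occurs in }z_v\}.$$
Hence $g(\iota)=\iota^6\otimes\operatorname{ev}(g)$ defines a surjection $\operatorname{ev}:\mathcal G(r)\to L^{\otimes r}$.

We claim that $\ker(\operatorname{ev})$ acts as zero on $x$. Let $J$ be the span of the null words and their differentials. An $n$-null word is also $(n-1)$-null. So $J$ acts as zero on both $x$ and $\iota$.

Suppose no $z_v$ repeats a letter, and $z'$ arises from $z$ by replacing one subword $ab$ by $ba$. Let $z''$ have $aba$ in that place. Then $G(z'')$ is null. Its differential contains the terms $\pm G(z)$ and $\pm G(z')$. Every other deletion leaves a repeated letter in what remains of $aba$, and in what remains of each of the $n$ junction blocks $45654$ or $32123$. These $n+1$ subwords are disjoint, so every other term is null. Hence $G(z)\equiv\pm G(z')\pmod J$.

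Modulo $J$, the module $\mathcal G(r)$ is thus spanned by one word for each tuple $(U_1,\dots,U_r)$. The evaluations of these words form a basis of $L^{\otimes r}$. So $\ker(\operatorname{ev})\subseteq J$, which proves the claim.

**Step 3: maps on tensor powers.** Define degree-preserving maps $T:L^{\otimes r}\to D^{\otimes r}$ by letting $T(\operatorname{ev}g)$ be the coefficient of $x^6$ in the first six factors of $g(x)$. By Step 2 they are well defined.

The spaces $\mathcal G(r)$ are closed under permuting the letters $\ge7$, and under composing at those letters. So $T$ commutes with permutations, and with any operation of $\mathcal X$ applied to one tensor factor. No additional signs occur, because $x^6$ and $\iota^6$ have even degree.

The word $G(7,\dots,7)$ is a relabelling of $Z_7$. So (5) gives $T(\iota)=x$, and then $T(\iota^r)=x^r$ for all $r$.

**Step 4: factorization.** Apply operations $u,u'$ to the two factors of $T(\iota\otimes\iota)=x\otimes x$. This gives $T(u\iota\otimes u'\iota)=T(u\iota)\otimes T(u'\iota)$. Since $\operatorname{ev}$ is onto,
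$$T(\zeta\otimes\zeta')=T\zeta\otimes T\zeta' \tag{6}$$
whenever each of $\zeta,\zeta'$ is $\iota$ or has the form $\iota^6\otimes\xi$.

In particular, $x\otimes T(\iota^6\otimes\xi)=T(\iota^7\otimes\xi)$. The right side is invariant up to sign under permutations of its first seven factors. So every basis tensor occurring in it begins with $x^7$. We may therefore write
$$T(\iota^6\otimes\xi)=x^6\otimes\Phi(\xi).$$
The maps $\Phi$ commute with operations. They satisfy $\Phi(\iota)=x$ and $\Phi(\iota\otimes\xi)=x\otimes\Phi(\xi)$.

Apply (6) to $\iota^6\otimes\xi$ and $\iota^6\otimes\xi'$, and move the second block $\iota^6$ to the front. We obtain
$$x^{12}\otimes\Phi(\xi\otimes\xi')=x^{12}\otimes\Phi(\xi)\otimes\Phi(\xi').$$
Hence $\Phi=\phi^{\otimes r}$ on $L^{\otimes r}$, where $\phi=\Phi|_L$. So $\phi$ commutes with all operations, and $\phi(\iota)=x$.

**Step 5: differential and counit.** For a face $U$, choose $g=\pm G(z)$ with $g(\iota)=\iota^6\otimes U$. This word is $(n-1)$-null, so $g(\partial x)=0$ and $g(\partial\iota)=0$. Therefore
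$$\partial(x^6\otimes\phi U)=(\partial g)(x)=\phi^{\otimes7}(\partial g)(\iota)=\phi^{\otimes7}\partial(\iota^6\otimes U).$$
The component in $D_n^{\otimes6}\otimes D$ gives $\partial\phi U=\phi\partial U$.

Finally, the counit identity for $x$ reads $x=x\cdot\varepsilon\phi(\{n\})$. So $\varepsilon\phi=1$ on the last vertex. Since $\varepsilon\partial=0$, the same holds on every vertex. $\blacksquare$

## 6. Proof of Theorem C

### A non-simplicial 3-morphism

Let $\phi$ send all vertices of $\Delta^3$ to the base vertex. Let it send $P=\{0,1,2\}$ and $Q=\{1,2,3\}$ to the nondegenerate 2-simplex, and every other face to 0.

This is a chain map, and its restriction to each facet is induced by a simplicial map. It is not itself so induced, because $\{P,Q\}$ is not the set of sections of a monotone surjection $[3]\to[2]$. It remains to show that $\phi^{\otimes r}u(\iota_3)=0$ for $r\le3$.

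In a surviving term, each factor is $P$, $Q$ or a vertex. Both $P$ and $Q$ occur, since the edges $01$ and $23$ must lie in factors.

Suppose each occurs exactly once, for letters $a$ and $b$ respectively. The first cut is at $a$, the third is at $b$, and the second is at one of the two. So $w_1$ or $w_2$ begins and ends with the same letter, and hence has length one. But both pieces contain $a$ and $b$, a contradiction.

So $r=3$, and the factors are $P,Q,Q$ or $P,P,Q$ in some order. For some ordering $a,b,c$ of the letters, the cutting is then forced to be, respectively,
$$a\,|\,abc\,|\,cab\,|\,bc\qquad\text{or}\qquad ab\,|\,bca\,|\,abc\,|\,c.$$
Thus only the words $abcabc$ have surviving terms, and each has exactly these two.

Their cuts $(1,3,5)$ and $(2,4,6)$ have sums of opposite parity. Their concatenations are $aabccabbc$ and $abbcaabcc$. For $a<b<c$, both have seven inversions. Reversing the order of a pair of letters replaces its contribution $m$ by $9-m$ in each concatenation, so the parities agree for every ordering. By (1), the two terms cancel. $\blacksquare$

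### Cup-$i$ coproducts do not determine the homotopy type

The idea of the next lemma comes from Podkorytov's theorem that "straight" homotopy invariants are homological [P]. We give a direct proof.

**Lemma 6.1.** *Let $\gamma\in\pi_a(S^b)$ with $a>b\ge2$. There are finite simplicial sets $A\simeq S^a$ and $B\simeq S^b$, and maps $f_1,\dots,f_m,f_1',\dots,f_m':A\to B$, such that:*

* *$f_1$ represents $\gamma$, and all the other maps are null-homotopic;*
* *for every simplex $\tau$ of $A$, the multisets $\{f_p\tau\}_p$ and $\{f_p'\tau\}_p$ coincide.*

*Proof.* Take $A=\partial\Delta^{a+1}$ and $B_\infty=\operatorname{Sing}S^b$, and let $f:A\to B_\infty$ represent $\gamma$. Let $E\to B_\infty$ be the path fibration. It is surjective, and $E$ is a contractible Kan complex.

The map $\mathbb ZE\to\mathbb ZB_\infty$ is a surjection of simplicial groups, hence a Kan fibration. Also $\pi_a\mathbb ZB_\infty=H_a(S^b)=0$. So the composite $A\to B_\infty\to\mathbb ZB_\infty$ lifts to a map $F:A\to\mathbb ZE$. We show that $F$ is an integer combination of maps $A\to E$.

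Let $\hat E$ be the simplicial set whose $l$-simplices are maps to $E$ from a possibly empty face of $\Delta^l$. Since $E$ is a contractible Kan complex, the inclusion $E\subseteq\hat E$ has a retraction.

Given a face $\sigma$ of $A$ and a map $e:\sigma\to E$, define $A\to\hat E$ by restricting each simplex to its vertices in $\sigma$ and applying $e$. Compose with the retraction to get $g_e:A\to E$. Then $g_e(\sigma)=e$. For any face $\tau$, the value $g_e(\tau)$ depends on $e$ only through $e|_{\sigma\cap\tau}$.

By subtracting a multiple of a constant map, arrange that $F$ has coefficient sum zero. Order the faces of $A$ by nondecreasing dimension. Suppose $F$ vanishes on the faces before $\sigma$, and write $F(\sigma)=\sum n_ee$.

The combination $\sum n_eg_e$ agrees with $F$ on $\sigma$. It vanishes on each earlier face $\tau$. Indeed, $\sum n_e\,e|_{\sigma\cap\tau}=F(\sigma\cap\tau)=0$ if $\sigma\cap\tau\neq\emptyset$, and $\sum n_e=0$ covers the empty case. Subtract this combination and continue.

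Thus $f$ is an integer combination of null-homotopic maps, with coefficients summing to 1. Moving the negative terms to the other side gives two lists as required, with target $B_\infty$.

Their images lie in a finite subcomplex $B_0$. By simplicial approximation, $|B_0|\to S^b$ is represented by a map $\operatorname{sd}^jB_0\to\partial\Delta^{b+1}$. Take $B$ to be the double mapping cylinder of $B_0\leftarrow\operatorname{sd}^jB_0\to\partial\Delta^{b+1}$. $\blacksquare$

Appending constant maps to both lists makes $m$ as large as we like.

**The construction.** Let $h_0,\dots,h_{2m-1}$ be the palindromic list $f_1,\dots,f_m,f_m,\dots,f_1$, and put $q=4m-1$. Let $K$ be $\Delta^q$ with its $(q-2)$-skeleton and its odd-numbered facets collapsed to a point, and let $e$ be its top simplex. Its $(q-1)$-skeleton is a wedge of $2m$ copies of $S=\Delta^{q-1}/\partial\Delta^{q-1}$. The $p$-th copy is the facet $d_{2p}e$.

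Using the simplicial join, put $K\diamond A=(K*A)/(\mathrm{pt}*A)$. Its realization is naturally $|K|\wedge\Sigma|A|$, where the unreduced suspension is based at a pole. Define $X$ as the pushout of
$$K\diamond A\;\longleftarrow\;\bigvee_p S\diamond A\;\xrightarrow{(1\diamond h_p)}\;S\diamond B.$$
The cell $e$ is attached with degree 1 on each sphere. So $|X|$ is homotopy equivalent to the mapping cone of $\sum_p\Sigma^qh_p=2\Sigma^q\gamma$. Define $X'$ in the same way from the $f_p'$. It is the cone of a null-homotopic map.

**Comparison of the coalgebras.** It suffices to work over $\mathbb Z$. Let $s$ be the top simplex of $S$. The nondegenerate simplices of both $X$ and $X'$ are the base vertex, the pairs $(e,\tau)$, and the pairs $(s,\beta)$. Here $\tau$ and $\beta$ are nondegenerate or empty simplices of $A$ and $B$.

We show that this identification of bases is a 2-isomorphism. The subcomplex $S\diamond B$ is common to both. So it suffices to show that the differential and the binary operations on $x=(e,\tau)$ depend on the list only through the multiset $\{h_p\tau\}_p$.

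Consider a face of $x$ that deletes a set $P\subseteq[q]$ of vertices of $e$ and retains a face $\tau'$ of $\tau$. It equals $(e,\tau')$ if $P=\emptyset$, and $(s,h_p\tau')$ if $P=\{2p\}$. Otherwise it is the base vertex or a degeneracy of it. This proves the assertion for $\partial x$.

Now take an alternating word beginning with 1; words beginning with 2 are treated symmetrically. If one factor of a term is a single vertex, then all cuts are at the other letter, so the other factor is $x$. Such terms do not involve the list.

In every other nonzero term, each factor omits at most one vertex of $[q]$, and that vertex is even. So the pieces $w_0,\dots,w_q$ have length 2, with one of the following sets of exceptions:

1. none;
2. a single piece $w_{2p}=1$;
3. two pieces $w_{2p}=1$ and $w_{2p'}=2$, with $p<p'$.

Fix the case and the pieces after $w_q$. Every $p$, respectively every $p<p'$, then occurs. Changing $p$ or $p'$ by one moves a one-letter piece past two two-letter pieces. This changes $\sum p_v$ by 2 and the inversion number by 2. So the sign in (1) is independent of $p$ and $p'$.

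For fixed faces $\tau',\tau''$ of $\tau$, the three contributions are therefore, up to sign,
$$(e,\tau')\otimes(e,\tau''),\qquad\sum_p(e,\tau')\otimes(s,h_p\tau''),\qquad\sum_{p<p'}(s,h_{p'}\tau')\otimes(s,h_p\tau'').$$
Since the list is palindromic, twice the last sum equals the same sum over all $p\ne p'$. The simplices $h_p\tau'$ and $h_p\tau''$ are specified faces of $h_p\tau$. So all three contributions depend only on the multiset $\{h_p\tau\}_p$. Hence $N(X)$ and $N(X')$ are 2-isomorphic.

By the Dold–Kan correspondence, $k[X]\cong k[X']$ as augmented simplicial modules. Operations of arity 1 are linear combinations of simplicial operators. So $C(X)$ and $C(X')$ are 1-isomorphic. $\blacksquare$
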